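\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,bm,fullpage,parskip}
\usepackage{natbib}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vU}{\bm{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof of the Exponential Lower Bound for\\
Follow the Regularized Leader in Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Panageas, Patris, and Sandholm showed that \emph{follow the
regularized leader} (FTRL) may need $2^{\Omega(m\log m)}$ rounds to find an
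approximate Nash equilibrium of an $m\times m$ potential game. We prove this
theorem in about a page, using a different game. One player picks an even number
$a$ from $\{1,\dots,2m\}$, the other picks an odd number $b$, and both receive
$a+b-m(a-b)^2$. In this game, none of the first $m^{m-2}$ iterates of FTRL is a
$\frac{1}{8m}$-Nash equilibrium. Apart from the uniform start, the proof uses only
that FTRL never favors an action over another with higher cumulative utility.
Hence one game serves for all permutation-invariant regularizers and all learning
rates.
\end{abstract}

\section{Introduction}

\emph{Follow the regularized leader} (FTRL) chooses, in each round, the mixed
strategy that has performed best so far after a convex penalty is
subtracted~\citep{KV05,SS12}. With the entropy penalty it becomes
\emph{multiplicative weights update} (MWU). Suitably tuned, these algorithms have
no regret, so their time-averaged joint play approaches the coarse correlated
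equilibria of any game. Whether the strategies themselves approach a Nash
equilibrium is another matter.

One might expect them to do so quickly in \emph{potential games}~\citep{MS96},
where all players try to increase the same function. The main lower bound of
\citet{APPS26a} says otherwise.

\begin{theorem}[{\citealp[Theorem 1.2]{APPS26a}}]
\label{thm:source}
Fix a permutation-invariant regularizer and a learning rate
$\eta^{(t)}=t^{-\alpha}$ with $0\le\alpha<1$. There are two-player $m\times m$
potential games in which FTRL needs $2^{\Omega(m\log m)}$ rounds to reach an
$\epsilon$-Nash equilibrium, where $\epsilon=1/\mathrm{poly}(m)$.
\end{theorem}

Their proof follows the iterates along a spiral in the payoff matrix. It cuts time
into periods during which play is nearly confined to two entries, bounds the
probability that leaks to other entries, and shows that each change of action is
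completed before the opponent reacts. An extra row and column, tuned to the
regularizer and the learning rate, set up the first period. Most of this work
serves to limit the amount of mixing, which prompts a question:
\begin{quote}
\centering
\emph{Can the lower bound be proved without controlling how much the players mix?}
\end{quote}

\subsection{Our results}

We show that it can. The following statement implies Theorem~\ref{thm:source}, and
its precision $\epsilon=\frac1{8m}$ is the one in the formal version of that
theorem.

\begin{theorem}
\label{thm:main}
For every $m\ge2$ there is an $m\times m$ identical-interest game, with integer
payoffs of absolute value at most $4m^3$, that has the following property. If both
players run FTRL, with any permutation-invariant regularizers and any positive
learning rates, then none of the first $m^{m-2}$ iterates is a
$\frac1{8m}$-Nash equilibrium. Updates may be simultaneous or alternating, and may
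be lazy.
\end{theorem}

The actions of our game are integers and its payoff is quadratic. A player's
ranking of its actions therefore depends on a single number, the \emph{mean} of the
opponent's past play. A reflection argument shows that the means rise by at most
one each time the number of rounds is multiplied by $m$. They start in the middle
of the range, whereas approximate equilibria exist only at the top. The argument
has no periods, leakage estimates, or initialization gadget.

The simpler proof also gives more. The game does not depend on the algorithm, the
players may use different regularizers, the regularizers may be unbounded, and the
learning rates may decay arbitrarily fast. Payoffs can be brought into $[-1,1]$ by
rescaling alone (Remark~\ref{rem:scale}). We do not revisit the other results of
\citet{APPS26a}, such as their upper bound for lazy dynamics and their multi-player
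bound for fictitious play.

\subsection{Related work}

\paragraph{Lower bounds in potential games}
The spiral matrix is due to \citet{PPSC23}, who used it against fictitious play.
\citet{ATZPCS25} adapted it to regret matching, and \citet{APPS26a} to FTRL. Two
ideas come to us from this line of work: a long improvement path on which the
players move in turn, and the fact that accumulated history makes each move slower
than the last. Our Lemma~\ref{lem:deviation} plays the role of the lemma of
\citet{PPSC23} that locates all approximate equilibria at the end of the path. What
we change is the payoff away from the path, and with it the method of analysis. More
recently, \citet{APPS26b} showed that continuous-time FTRL can fail to converge at
all for smooth objectives, although its Euclidean version converges in finite
potential games.

\paragraph{Order-preserving algorithms}
That FTRL respects the order of cumulative utilities is known, and it is one of the
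ingredients in \citet[Appendix B]{APPS26a}. The idea of using such a ranking
property to defeat a whole class of algorithms appears in \citet{WXY21}. They prove
exponential lower bounds for ``merit-based'' algorithms, including dual averaging,
on the different task of eliminating iteratively dominated actions.

\paragraph{Quadratic payoffs and reflection}
A quadratic penalty for miscoordination is standard in economics, for example in
the beauty contest of \citet{MS02}. Comparing a function with its mirror image about
a moving point is familiar from the method of moving planes~\citep{GNN79}. Our proofs
use no result from any of the works above.

\section{Preliminaries}

\subsection{Online learning and FTRL}

A learner with a finite action set $\cA$ plays $\vx^{(t)}\in\Delta(\cA)$ in round
$t$ and then observes a utility vector $\vu^{(t)}$. Let
$\vU^{(t)}=\sum_{\tau\le t}\vu^{(\tau)}$. FTRL starts at the minimizer $\vx^{(1)}$
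of a regularizer $\cR$ and continues with
\begin{equation}
\label{eq:ftrl}
\vx^{(t+1)}\in\argmax_{\vx\in\Delta(\cA)}
\Bigl\{\langle\vx,\vU^{(t)}\rangle-\frac{1}{\eta^{(t)}}\cR(\vx)\Bigr\},
\qquad \eta^{(t)}>0 .
\end{equation}
We take $\cR$ to be convex and lower semicontinuous, and to be finite and strictly
convex on the relative interior of the simplex and wherever else it is finite. It
may equal $+\infty$ on the boundary. It is \emph{permutation invariant} if permuting
the coordinates of $\vx$ does not change $\cR(\vx)$. The entropic, Euclidean,
Tsallis, and logarithmic regularizers all qualify. The next lemma is everything we
need to know about FTRL; its proof is in Appendix~\ref{app:reg}.

\begin{restatable}{lemma}{orderlemma}
\label{lem:order}
If $\cR$ is permutation invariant, then $\vx^{(1)}$ is uniform, and
$\vU^{(t)}[a]>\vU^{(t)}[a']$ implies $\vx^{(t+1)}[a]\ge\vx^{(t+1)}[a']$.
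\end{restatable}

\subsection{Games and solution concepts}

In a two-player \emph{identical-interest game}, both players receive the same
payoff $\Phi$, which is then a potential. We write $\vu(\vy)[a]$ for a player's
expected payoff from action $a$ when the opponent plays the mixed strategy $\vy$.
This vector $\vu(\vy)$ is what the player observes. A pair of mixed strategies is an
\emph{$\epsilon$-Nash equilibrium} if neither player can gain more than $\epsilon$ by
deviating.

\begin{definition}
\label{def:play}
A strategy $\vx$ is an \emph{ordered response} to $\vy$ if
$\vu(\vy)[a]>\vu(\vy)[a']$ implies $\vx[a]\ge\vx[a']$. Sequences
$(\vx_1^{(t)})_{t\ge1}$ and $(\vx_2^{(t)})_{t\ge1}$, generated one strategy at a
time, form an \emph{order-preserving play} if each $\vx_i^{(t)}$ with $t\ge2$ either
equals $\vx_i^{(t-1)}$ or is an ordered response to the average of the opponent's
first $s$ strategies. Here $1\le s\le t$, and those $s$ strategies must already have
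been generated.
\end{definition}

Since $\vu(\vy)$ is linear in $\vy$, Lemma~\ref{lem:order} shows that FTRL produces
an order-preserving play. Simultaneous updates have $s=t-1$. Alternating updates have
$s=t-1$ for Player~1 and $s=t$ for Player~2 (see also Remark~\ref{rem:alt}). A
\emph{lazy} player may reject the proposal~\eqref{eq:ftrl} and keep its previous
strategy, which the definition also allows.

\section{Exponential lower bound for FTRL}
\label{sec:lower}

This section describes the game and the three steps of the argument. The full proofs
are in Appendix~\ref{app:proofs}.

Fix integers $m,K\ge2$; Theorem~\ref{thm:main} will use $K=m$. The game $G_{m,K}$
has action sets and common payoff
\[
\cA_1=\{2,4,\dots,2m\},\qquad \cA_2=\{1,3,\dots,2m-1\},\qquad
\Phi(a,b)=a+b-K(a-b)^2 .
\]
Note that $\Phi(a,b)=\Phi(b,a)$ and $|\Phi|\le4Km^2$. Figure~\ref{fig:game} shows an
example.

\begin{figure}[ht]
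\[
\begin{array}{c|rrrr}
   & 1 & 3 & 5 & 7\\ \hline
 2 & \mathbf{1} & \mathbf{3} & -11 & -41\\
 4 & -13 & \mathbf{5} & \mathbf{7} & -7\\
 6 & -43 & -9 & \mathbf{9} & \mathbf{11}\\
 8 & -89 & -39 & -5 & \mathbf{13}
\end{array}
\]
\caption{The game $G_{4,2}$. The improvement path is in bold.}
\label{fig:game}
\end{figure}

The \emph{mean} of a strategy $\vx$ is $\mu(\vx)=\sum_a a\,\vx[a]$. The two uniform
strategies have means $m+1$ and $m$. We have
$\Phi(a,b)-\Phi(a',b)=(a-a')(1+K(2b-a-a'))$, and averaging over $b$ gives, for either
player,
\begin{equation}
\label{eq:key}
\vu(\vy)[a]-\vu(\vy)[a']=(a-a')\Bigl(1+K\bigl(2\mu(\vy)-a-a'\bigr)\Bigr).
\end{equation}
Thus the closer an action is to $\mu(\vy)+\frac1{2K}$, the better it is.

\paragraph{Reflection}
If that point lies below an integer $h$, then every action above $h$ is worse than
its mirror image about $h$. An ordered response may be as diffuse as it likes, but
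its mass above $h$ is balanced by its mass below.

\begin{restatable}{lemma}{reflectlemma}
\label{lem:reflect}
Let $h\ge m+1$ be an integer, and let $\vx$ be an ordered response to $\vy$. If
$\mu(\vy)\le h-\frac1K$, then $\mu(\vx)\le h$.
\end{restatable}

\paragraph{Growth of the means}
Consequently, neither mean can pass $h$ while the rounds with means at most $h-1$
make up a $1/K$ fraction of the history. Each new level costs a factor of $K$ in
time.

\begin{restatable}{lemma}{growthlemma}
\label{lem:growth}
Consider an order-preserving play of $G_{m,K}$ whose two initial strategies have mean
at most $m+1$. For every integer $r\ge0$ and every $t\le K^r$, both $\vx_1^{(t)}$ and
$\vx_2^{(t)}$ have mean at most $m+1+r$.
\end{restatable}

\paragraph{Beneficial deviations}
The last step does not involve the dynamics. Because the action sets interleave, the
player who lags behind gains by jumping over the opponent.

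\begin{restatable}{lemma}{deviationlemma}
\label{lem:deviation}
If $\mu(\vx_1)\le2m-1$, then $(\vx_1,\vx_2)$ is not a $\frac1{8K}$-Nash equilibrium
of $G_{m,K}$, whatever $\vx_2$ is.
\end{restatable}

Together these give the general form of the lower bound.

\begin{restatable}{theorem}{generaltheorem}
\label{thm:general}
In an order-preserving play of $G_{m,K}$ whose initial strategies have mean at most
$m+1$, no iterate $(\vx_1^{(t)},\vx_2^{(t)})$ with $t\le K^{m-2}$ is a
$\frac1{8K}$-Nash equilibrium.
\end{restatable}

\begin{remark}[Payoffs in {$[-1,1]$}]
\label{rem:scale}
Dividing $\Phi$ by $4Km^2$ does not change which responses are ordered. So
Theorem~\ref{thm:general} also holds in the normalized game, with
$\epsilon=1/(32K^2m^2)$. Taking $K=m$ gives $m^{m-2}$ rounds for
$\epsilon=1/(32m^4)$. Taking $K=2$ gives $2^{m-2}=\exp(\Omega(\epsilon^{-1/2}))$
rounds for $\epsilon=1/(128m^2)$.
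\end{remark}

\begin{remark}[Other algorithms]
A best response is an ordered response. So is the strategy of regret
matching~\citep{HM00}, which is proportional to the positive part of
$\vU^{(t)}[a]-c$ for a number $c$ independent of $a$. (If no regret is positive, let
it repeat its strategy or play uniformly.) Theorem~\ref{thm:general} therefore also
covers regret matching, and fictitious play under any tie-breaking rule. This
recovers lower bounds of the form $m^{\Omega(m)}$, first proved by \citet{ATZPCS25}
and \citet{PPSC23}, respectively.
\end{remark}

\section{Conclusions and future research}

In two-player potential games, ranking actions by cumulative utility is by itself
enough to cause exponentially slow convergence. Neither the shape of the regularizer
nor the learning rate matters. It would be interesting to find the worst-case
dependence on $\epsilon$ for normalized payoffs, for which Remark~\ref{rem:scale}
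gives the lower bound $\exp(\Omega(\epsilon^{-1/2}))$. \citet{APPS26a} also ask
whether FTRL can take doubly exponential time in multi-player games, and they identify
mixing as the obstacle. We leave that question open, but an argument that tolerates
arbitrary mixing may help with it.

\appendix

\section{Properties of the regularizer}
\label{app:reg}

\orderlemma*

\begin{proof}
The minimizer of $\cR$ is unique by strict convexity. It is therefore fixed by every
permutation, so it is uniform. Next, suppose that $\vU^{(t)}[a]>\vU^{(t)}[a']$ and
$\vx^{(t+1)}[a]<\vx^{(t+1)}[a']$. Swapping these two probabilities leaves $\cR$
unchanged and strictly increases the linear term in~\eqref{eq:ftrl}. This contradicts
the optimality of $\vx^{(t+1)}$.
\end{proof}

\section{Proofs from Section~\ref{sec:lower}}
\label{app:proofs}

\reflectlemma*

\begin{proof}
For each action $a>h$ of the player using $\vx$, put $a^*=2h-a$. This number has the
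parity of $a$, and $2\le a^*<h<a$ because $h\ge m+1$ and $a\le2m$. So $a^*$ is an
action of the same player. By~\eqref{eq:key},
\[
\vu(\vy)[a]-\vu(\vy)[a^*]=(a-a^*)\bigl(1+2K(\mu(\vy)-h)\bigr)\le-(a-a^*)<0,
\]
and hence $\vx[a]\le\vx[a^*]$. In the sum below, pair each $a>h$ with $a^*$ and drop
the unpaired terms, which are nonpositive:
\[
\mu(\vx)-h=\sum_a(a-h)\,\vx[a]
\le\sum_{a>h}(a-h)\bigl(\vx[a]-\vx[a^*]\bigr)\le0. \qedhere
\]
\end{proof}

\growthlemma*

\begin{proof}
We use induction on $r$. The case $r=0$ is the hypothesis. Let $r\ge1$ and
$h=m+1+r$. Go through the strategies $\vx_i^{(t)}$ with $t\le K^r$ in the order in
which they are generated, and assume that the earlier ones have mean at most $h$. An
initial or repeated strategy then has mean at most $h$ as well.

Any other strategy is an ordered response to the average $\vy$ of the opponent's
first $s\le K^r$ strategies. All of these have mean at most $h$. By the claim for
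$r-1$, the first $\min\{s,K^{r-1}\}\ge s/K$ of them have mean at most $h-1$. Thus
$\mu(\vy)\le h-\frac1K$, and Lemma~\ref{lem:reflect} gives
$\mu(\vx_i^{(t)})\le h$.
\end{proof}

\deviationlemma*

\begin{proof}
Each $k\in\{1,\dots,2m\}$ is an action of exactly one player $i$. Define
\[
d_k=\sum_{a\in\cA_i,\ a<k}(k-a)\,\vx_i[a],
\qquad\text{so that}\qquad \mu(\vx_i)\ge k-d_k .
\]
Then $d_1=d_2=0$ and $d_{2m}=2m-\mu(\vx_1)\ge1$. Let $k\ge3$ be the least index with
$d_k\ge\frac1{4K}$. Let $i$ be the player who owns $k$, and let $\vy$ be the
opponent's strategy. The opponent owns $k-1$, so
\[
\mu(\vy)\ge k-1-d_{k-1}>k-1-\tfrac1{4K}.
\]
Every $a\in\cA_i$ below $k$ is at most $k-2$, and therefore satisfies
$2\mu(\vy)-k-a>-\frac1{2K}$. By~\eqref{eq:key},
\[
\vu(\vy)[k]-\vu(\vy)[a]>\tfrac12(k-a).
\]
By moving all of its probability below $k$ onto $k$, player $i$ gains more than
$\frac12d_k\ge\frac1{8K}$.
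\end{proof}

\generaltheorem*

\begin{proof}
Lemma~\ref{lem:growth} with $r=m-2$ gives $\mu(\vx_1^{(t)})\le2m-1$ for all
$t\le K^{m-2}$. Now apply Lemma~\ref{lem:deviation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the game $G_{m,m}$. By Lemma~\ref{lem:order}, FTRL produces an order-preserving
play that starts from the uniform strategies, whose means are $m+1$ and $m$. Apply
Theorem~\ref{thm:general} with $K=m$. Since $m^{m-2}=2^{\Omega(m\log m)}$,
Theorem~\ref{thm:source} follows too.
\end{proof}

\begin{remark}[Another convention for alternation]
\label{rem:alt}
Sometimes Player~2's history is taken to begin with $\vx_1^{(2)}$ rather than
$\vx_1^{(1)}$. In that case, delete $\vx_1^{(1)}$ and renumber Player~1's strategies.
The new first strategy is uniform or is an ordered response to the uniform
$\vx_2^{(1)}$, so it has mean at most $m+1$ by Lemma~\ref{lem:reflect}. The
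renumbered play is order preserving, so Lemma~\ref{lem:growth} applies to it. As
Lemma~\ref{lem:deviation} places no condition on $\vx_2$, the same lower bound holds.
\end{remark}

\end{document}
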